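# The derivational complexity of a union from the complexities of its parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zankl and Korp reduce the complexity of a union of rewrite systems to two relative problems, each of which still contains every rule. They ask when the complexities of the two systems alone suffice. We prove that they suffice for all disjoint unions of right-linear systems, collapsing rules included, with no loss in polynomial degree. This follows from a theorem on many-sorted systems that also allows shared symbols. Without right-linearity we prove a dichotomy. A non-duplicating system combines additively with every non-collapsing, non-duplicating system if and only if its equational theory has no Taylor term. Otherwise some partner of linear complexity gives an exponential union, and some partner of quadratic complexity gives a doubly exponential one. Both blow-ups are the worst possible.

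## 1. Background and results

### Notation

Term rewrite systems (TRSs) and signatures are finite. A rule l → r is *collapsing* if r is a variable. It is *right-linear* if no variable occurs twice in r, and *non-duplicating* if no variable occurs more often in r than in l. Right-linear rules are non-duplicating. Duplicating TRSs have at least exponential derivational complexity, so polynomial bounds concern only non-duplicating ones.

A relative system P = R/S has the rules R ∪ S, and the cost of a derivation is its number of R-steps. A TRS R is identified with R/∅. Let ‖t‖ be the number of occurrences of function symbols in t. Let dc_P(n) be the supremum of the costs of derivations from terms t with ‖t‖ ≤ n. Counting variable occurrences as well would change n by only a constant factor.

For systems over disjoint signatures, write P₁ ⊕ P₂ = (R₁ ∪ R₂)/(S₁ ∪ S₂). The superadditive closure of a function f is

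$$f^*(n)=\max\{f(n_1)+\dots+f(n_k)\;:\;n_i\ge 1,\ n_1+\dots+n_k\le n\}.$$

If f ≤ g and g(n)/n is non-decreasing, then f\* ≤ g. In particular, the closure preserves every bound O(nᵈ) with d ≥ 1.

### What was known

The main theorem of Zankl and Korp [17, Theorem 3.6], stated for derivational complexity, is

$$\mathrm{dc}_{(R_1\cup R_2)/S}=\Theta\big(\mathrm{dc}_{R_1/(R_2\cup S)}+\mathrm{dc}_{R_2/(R_1\cup S)}\big).\tag{1}$$

Both subproblems retain all rules and all start terms. Their complexity gap principle, which generalises the weight gap principle of Hirokawa and Moser [5], removes R₁ from one subproblem. It needs a compatible order whose derivation height increases by at most a constant under each R₁-step.

The conclusion of [17] asks for criteria that bound the complexity of R₁ ∪ R₂ by the complexities of R₁ and R₂. Some hypothesis is necessary: Hofbauer gave two systems of linear complexity, with shared symbols, whose union is exponential [17, Example 4.5].

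The related later work is as follows.

- Avanzini and Moser [2] extend (1) in the same form. They also add a dependency graph decomposition for runtime complexity, where start terms are constructor-based.
- Fuhs [3] reduces derivational complexity to the runtime complexity of a larger system.
- Avanzini and Felgenhauer [1] show that introducing sorts is sound for runtime complexity.
- Kassing and Giesl [6] show that finiteness of expected derivation heights is modular for innermost probabilistic rewriting.

Termination is not modular for disjoint unions in general [14]. It is modular if both systems are non-duplicating or both are non-collapsing [12], or if one system has both properties [9]. It is also modular for left-linear confluent systems [15]. Gramlich [4] gives further asymmetric sufficient conditions, and Zantema [16] treats sorts.

When no rule collapses, these classical layer arguments readily give additive complexity bounds. The difficulty lies in collapsing rules, which let separate parts of a term merge during a derivation. I know of no earlier theorem preserving polynomial degree under full rewriting for the classes below, and of no earlier necessary and sufficient criterion.

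### New results

A system is *many-sorted* if each symbol has one declaration κ₁ × … × κₖ → κ, and the two sides of each rule are well-sorted terms of the same sort. Let wdc_P be defined like dc_P, but with well-sorted start terms only. The function dc_P still ranges over all terms.

**Theorem A.** Let P be a many-sorted relative system that is right-linear, or both non-duplicating and non-collapsing. Then

$$\mathrm{wdc}_P\le \mathrm{dc}_P\le \mathrm{wdc}_P^*.$$

For these systems, a polynomial bound obtained through (1) therefore needs to be proved only on well-sorted terms. Left-linearity is not required.

The next theorems use two notions. Write =_S for convertibility by the rules of S.

**Projection models.** Assign to each function symbol either one of its argument positions or ⊥. Put ξ(x) = x for variables. Put ξ(g(u₁,…,uₖ)) = ξ(uᵢ) if g is assigned i, and ξ(g(u₁,…,uₖ)) = ⊥ if g is assigned ⊥. The assignment is a *projection model* if ξ(l) = ξ(r) for every rule. Every non-collapsing system has one: assign ⊥ everywhere.

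**Taylor terms** [13]. A term u is *idempotent* if replacing all its variables by x gives a term convertible to x. An idempotent term t with variables among x₁,…,xₖ, where k ≥ 1, is a *Taylor term* if for each i there are maps ρ, ρ′ : {x₁,…,xₖ} → {x,y} with

$$\rho(x_i)=x,\qquad \rho'(x_i)=y,\qquad t\rho=_S t\rho'.$$

For example, x₁x₂⁻¹x₃ is a Taylor term for groups. If x =_S y, as for {g(x,y) → x, g(x,y) → y}, then x₁ is a Taylor term. Left-linear confluent systems have none (Lemma 4).

For a relative system, all these properties refer to the whole set of its rules.

**Theorem B.** Let P₁ = R₁/S₁ and P₂ = R₂/S₂ be non-duplicating systems over disjoint signatures. Say that P₁ *tolerates* P₂ if at least one of the following holds:

- (a) P₁ is right-linear;
- (b) P₂ has a projection model;
- (c) P₁ is non-collapsing and P₂ has no Taylor term.

If P₁ tolerates P₂, then

$$\mathrm{dc}_{R_1/(S_1\cup R_2\cup S_2)}\le \mathrm{dc}_{R_1/S_1}^*,\tag{2}$$

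where the right side refers only to the signature of P₁. Hence, if each system tolerates the other,

$$\max(\mathrm{dc}_{P_1},\mathrm{dc}_{P_2})\le \mathrm{dc}_{P_1\oplus P_2}\le \mathrm{dc}_{P_1}^*+\mathrm{dc}_{P_2}^*.\tag{3}$$

Formula (3) is (1) with the other component deleted from both subproblems. For each d ≥ 1, the union has complexity O(nᵈ) exactly when both components do. It does not matter how their bounds were proved.

**Theorem C (dichotomy).** Let S be a non-duplicating TRS.

1. If S has no Taylor term, then (3) holds for R ⊕ S, for every non-collapsing, non-duplicating TRS R.
2. If S has a Taylor term, there are non-collapsing, non-duplicating TRSs R′ and R″ with

$$\mathrm{dc}_{R'}(n)=O(n),\qquad \mathrm{dc}_{R'\oplus S}(n)\ge 2^{\Omega(n)},$$

$$\mathrm{dc}_{R''}(n)=O(n^2),\qquad \mathrm{dc}_{R''\oplus S}(n)\ge 2^{2^{\Omega(n)}}.$$

**Theorem D (worst case).** Let R and S be non-duplicating TRSs over disjoint signatures. If both have linear complexity, then $\mathrm{dc}_{R\oplus S}(n)\le 2^{O(n)}$. If both have polynomial complexity, then $\mathrm{dc}_{R\oplus S}(n)\le 2^{2^{O(n)}}$. Both bounds are attained.

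There are three further results. Corollary 3 treats unions with a shared subsystem. Proposition 9 shows that "non-collapsing" in (c) cannot be weakened to "has no Taylor term". Corollary 10 shows that Taylor terms also mark the exact boundary for termination.

**Forests.** A *forest* is a finite multiset of terms. For a rule α, write M ⇒_α M′ if M′ arises from M by rewriting one member once with α and then discarding zero or more members.

Suppose a chain of such steps, possibly with further discards, starts from M. Then the members of M have separate derivations that together use each rule exactly as often as the chain does. Both of our upper-bound constructions use this observation.

## 2. Sorts and right-linear systems

We cut the start term into well-sorted terms. Pieces that will merge later are joined in advance, and we find them by reading the derivation backwards. Tracing future collapses is also used in the modularity theory of left-linear systems [7, 15]. Here we must preserve size and respect non-linear left-hand sides.

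Let t be any term over a many-sorted signature. A *node* is the position of a function symbol, and out(p) is the result sort of the symbol at p. A *slot* is a non-root position q, and in(q) is the argument sort that its parent expects there.

A *linking* of t is a partial injective map λ from slots to nodes such that:

- **(L1)** if λ(q) is defined, it lies at or below q, and out(λ(q)) = in(q);
- **(L2)** if q is both a slot and a node, and in(q) = out(q), then λ(q) = q.

The *plain* linking has only the links required by (L2).

For a node p with symbol f, define

$$T(p)=f(U(p1),\dots,U(pk)).$$

Here U(q) = T(λ(q)) if λ(q) is defined. Otherwise U(q) is a fixed variable of sort in(q).

Let Φ(t,λ) be the forest of the terms T(p) for all nodes p outside the image of λ. Its members are well-sorted. By injectivity, each node of t is used exactly once, so

$$\sum_{u\in\Phi(t,\lambda)}\|u\|=\|t\|.\tag{4}$$

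Consider a step at position p by a collapsing rule l → x of sort κ, with substitution σ. Call it *merging* if p is not the root, in(p) ≠ κ, and xσ has a root symbol of result sort in(p).

**Lemma 1.** Let s → t be a step by a non-duplicating rule α, and let λ be a linking of t. Suppose that

- (i) α is right-linear, or
- (ii) λ is plain and the step is not merging.

Then s has a linking μ with Φ(s,μ) ⇒_α Φ(t,λ). In case (ii), μ is plain.

*Proof.* Let α be l → r, of sort κ. Write s = C[lσ] and t = C[rσ], with the hole at p.

Match the variable occurrences of r injectively with occurrences of the same variables in l. Call the corresponding copies of the terms xσ in s *surviving*. We identify the nodes of C and of the surviving copies with their counterparts in t.

The *decoration* of a copy of xσ consists of the links from its top slot and from all slots below that slot. By (L1), these links end inside the copy. The decoration determines the term U at the top slot.

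In both cases below, μ contains the links required by (L2) between the function symbols of l. All copies belonging to variables absent from r receive the plain decoration.

*Case 1: r is not a variable.* By (L2) and injectivity, a link from a slot of C, including p, cannot end at a non-root function symbol of r. Keep all links from these slots. A link to the root of r now ends at the root of l, which has the same sort.

For each variable x of r, all copies of xσ in rσ have the same decoration. In case (i) there is only one copy. In case (ii) all copies are plainly decorated and sit in slots of the same sort. Give this decoration to every copy of xσ in lσ.

The result satisfies (L1) and (L2). It is injective, because surviving copies receive the same links as in t, and the other copies receive only their own decorations. It is plain if λ is.

All occurrences of a variable x in l now yield the same term U, which we call xτ. Thus T(p) is lτ in s and rτ in t. The forests differ only by this replacement and by extra trees rooted in non-surviving copies. Hence Φ(s,μ) ⇒_α Φ(t,λ).

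*Case 2: r is a variable x.* Let q be the top slot of the surviving copy of xσ in s. Keep the links of λ, with the changes listed below. The slot p stays with C, and targets inside xσ move to the surviving copy.

1. Suppose p is a slot with in(p) = κ. Link p to the root of l, and give q the former target of p, if there was one.
2. Suppose that 1 does not apply and that xσ has a root symbol of sort κ. Link q to this node. If a link previously ended at this node, redirect it to the root of l.
3. Otherwise leave q unlinked, and give the root of l no incoming link.

Then copy the decoration at q to the other occurrences of x in l. In each alternative the resulting map is injective and satisfies (L1).

Condition (L2) needs checking only at p and q. At p it applies only in alternative 1, where it holds. At q it applies only if xσ has root sort κ. In alternative 1 the required link is then inherited from (L2) for λ, and in alternative 2 we made it explicitly.

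As before, T(p) in s is an instance lτ. In alternatives 1 and 2 it takes the place of xτ in the forest of t. In alternative 3 it is an additional tree, which can be rewritten and discarded. So again Φ(s,μ) ⇒_α Φ(t,λ).

Finally, suppose λ is plain. Alternatives 1 and 2 give a plain linking. Alternative 3 does too, unless λ links the slot p to the root of xσ. That happens exactly when the step is merging. ∎

**Lemma 2.** Consider a finite derivation from t in a non-duplicating many-sorted system. Suppose that all its rules are right-linear, or that none of its steps is merging. Then there are well-sorted terms u₁,…,uₖ with Σ‖uᵢ‖ = ‖t‖, and derivations from them that together use each rule exactly as often as the given derivation.

*Proof.* Give the last term its plain linking. Apply Lemma 1 backwards along the derivation, and use (4). ∎

**Proof of Theorem A.** The lower bound is trivial. A non-collapsing system has no merging steps, so Lemma 2 gives the upper bound under either hypothesis. ∎

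A disjoint union is always two-sorted: give the symbols of the i-th signature the declarations i × … × i → i. The well-sorted terms are then the terms over a single signature.

**Proof of (2) under hypothesis (a).** Every non-duplicating rule is an instance of a linear rule. To obtain one, rename the variable occurrences on the left apart, and match those on the right injectively to them.

Replace the rules of P₂ by such linear rules. Every derivation of the original union remains a derivation, and all rules are now right-linear. Apply Lemma 2. All R₁-steps occur in derivations from terms over the first signature, and only rules of P₁ can occur in those derivations. This gives (2). ∎

**Corollary 3 (a shared subsystem).** Let F₀, F₁, F₂ be pairwise disjoint signatures, and let R₀ be a TRS over F₀. For i = 1, 2, let Rᵢ be a TRS over F₀ ∪ Fᵢ in which both sides of every rule have their root in Fᵢ. If all rules are non-duplicating, then

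$$\mathrm{dc}_{R_0\cup R_1\cup R_2}\le \mathrm{dc}_{R_0\cup R_1}^*+\mathrm{dc}_{R_0\cup R_2}^*.$$

*Proof.* Label each occurrence of an F₀-symbol by i if its nearest ancestor outside F₀ lies in Fᵢ. Use the label 1 if there is no such ancestor.

In any step, the symbols of both sides of the rule belong to one index i, and all instances of its variables are labelled as they would be below a symbol of index i. A derivation therefore becomes a derivation in the disjoint union of labelled copies of R₀ ∪ R₁ and R₀ ∪ R₂.

Only copies of R₀ can collapse. A labelled F₀-symbol has the same index as its parent, if it has one. So no step is merging, and Lemma 2 applies. ∎

## 3. Systems without a Taylor term

**Lemma 4.** A TRS has no Taylor term if it has a projection model, or if it is left-linear and confluent.

*Proof.* Suppose t is a Taylor term.

In a projection model, ξ is invariant under conversion. Idempotence forces ξ(t) = xᵢ for some i. The two sides of the i-th Taylor identity then have the different values x and y, a contradiction.

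In a confluent system, t(x,…,x) rewrites to x. By left-linearity, the same steps rewrite t to some xᵢ. The i-th identity gives x =_S y, which contradicts confluence. ∎

The next lemma is a form of Taylor's characterisation [13]. We include its proof.

**Lemma 5.** If S has no Taylor term, one can choose a variable ξ(u) of each idempotent term u so that

$$u\rho=_S u'\quad\Longrightarrow\quad \rho(\xi(u))=\xi(u')\tag{5}$$

for all idempotent u, u′ and all maps ρ from variables to variables.

*Proof.* Every idempotent term contains a variable. Otherwise x =_S y, and x₁ would be a Taylor term.

Suppose no choice satisfies (5). Each ξ(u) has finitely many possible values. By compactness, (5) is already unsatisfiable on finitely many idempotent terms u₁,…,uₘ.

Build a term t by replacing each variable of u₁ with a copy of u₂, each variable of these copies with a copy of u₃, and so on. Label a leaf reached through the variables v₁,…,vₘ by a new variable named (v₁,…,vₘ). Then t is idempotent.

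Let prⱼ send the variable (v₁,…,vₘ) to vⱼ. Idempotence of the levels below and above level j gives t prⱼ =_S uⱼ.

Each variable v = (v₁,…,vₘ) of t is a possible choice for u₁,…,uₘ, so it violates (5). Thus there are j, j′ and ρ with uⱼρ =_S u_{j′} and ρ(vⱼ) ≠ v_{j′}. In the identity

$$(t\,\mathrm{pr}_j)\rho=_S t\,\mathrm{pr}_{j'},$$

the two substitutions differ at v. Now replace ρ(vⱼ) by x and every other variable by y. This gives the Taylor identity for v. So t is a Taylor term, a contradiction. ∎

### Proof of (2) under hypotheses (b) and (c)

Call the symbols and rules of P₁ *black* and those of P₂ *white*. Define ξ on white terms as follows. In case (b), use the projection model. In case (c), use Lemma 5, and put ξ(u) = ⊥ for non-idempotent u.

In both cases ξ(u) is ⊥ or a variable of u, and ξ(x) = x. Moreover, ξ is invariant under white steps and commutes with maps from variables to variables. In case (c) this uses the fact that both operations preserve and reflect idempotence.

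For each mixed term t we define a black term π(t) and a forest Ψ(t) of black terms. Put Φ(t) = Ψ(t) + {π(t)}, where members that are variables are ignored. Fix a variable z.

- For a variable x, let π(x) = z and Ψ(x) = ∅.
- For a black symbol f, let π(f(t₁,…,tₖ)) = f(π(t₁),…,π(tₖ)) and Ψ(f(t₁,…,tₖ)) = ΣΨ(tᵢ).
- Write a white-rooted term as uθ, where u is white and the values of θ are variables or black-rooted terms. Put

$$\pi(u\theta)=\begin{cases}\pi(\xi(u)\theta)&\text{if }\xi(u)\ne\bot,\\ z&\text{if }\xi(u)=\bot,\end{cases}\qquad\quad \Phi(u\theta)=\sum_{\text{occurrences of variables }x\text{ in }u}\Phi(x\theta).\tag{6}$$

In the last clause π(uθ) is z or a member of the displayed sum, so Ψ(uθ) is determined. The definition does not depend on the representation uθ, since every such u is obtained from a linear one by identifying variables. The forest Φ(t) uses each black symbol occurrence of t exactly once.

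Equations (6) also hold when u is a variable. In case (b), where ξ is defined symbol by symbol, they hold for *every* substitution θ.

**Lemma 6.** Let s → t be a step of the union.

- If the step is white, then π(t) = π(s) and Ψ(t) ⊆ Ψ(s).
- If it uses a black rule α, then either π(s) →_α π(t) and Ψ(t) ⊆ Ψ(s), or π(t) = π(s) and Ψ(s) ⇒_α Ψ(t).

*Proof.* Use induction on s.

Let s be black-rooted. A step below the root is handled directly by the induction hypothesis. For a root step lσ → rσ, put xτ = π(xσ). Then π(s) = lτ and π(t) = rτ. Non-duplication gives Ψ(t) ⊆ Ψ(s).

Let s = uθ be white-rooted, and suppose the step is at a symbol of u. Choose the representation so that θ is injective on the variables of u. Then u → u′ by the same white rule, and t = u′θ. Since ξ(u) = ξ(u′), equations (6) give π(t) = π(s). Non-duplication gives Φ(t) ⊆ Φ(s), and hence Ψ(t) ⊆ Ψ(s).

In the remaining case, choose u linear. The step changes one value xθ, giving t = uθ′. Equations (6) hold for θ′ as well. In case (b) they hold for all substitutions. In case (c) a black-rooted term stays black-rooted, because no black rule collapses.

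If x = ξ(u), then π(s) = π(xθ), and Ψ(s) is Ψ(xθ) plus a forest unaffected by the step. Otherwise π is unaffected, and Ψ(s) is Φ(xθ) plus an unaffected forest. In both situations the induction hypothesis for xθ gives the claim. ∎

Thus each black step gives a ⇒-step of Φ by the same rule, and each white step only discards trees. This proves (2).

Adding (2) to its counterpart for P₂ gives the upper bound in (3). The lower bound is trivial. This completes **Theorem B**. ∎

**Theorem C(1)** follows: R tolerates S by (c), and S tolerates R by (b). ∎

## 4. A Taylor term forces the largest blow-up

Let S have a Taylor term. We first construct a finite test that can be passed with the help of S, but not without it. We then build a system that must pass the test before each round of a computation.

Take five fresh constants K = {a₁, a₂, b₁, b₂, b₃} and the six rules

$$A=\{a_i\to b_j : 1\le i\le 2,\ 1\le j\le 3\}.$$

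Order K by aᵢ > bⱼ. In the graph of (A ∪ S)-steps between ground terms, let 𝒞 be the connected component containing K.

For K ⊆ Q ⊆ 𝒞, a *retraction of Q* is a map h : Q → K that fixes K and satisfies h(u) ≥ h(v) for every step u → v within Q.

**Lemma 7.** Some finite connected set Q with K ⊆ Q ⊆ 𝒞 has no retraction.

The proof adapts Taylor's argument on fundamental groups [13]. We use three standard facts about order complexes of finite posets [11, §1]:

- Monotone maps induce continuous maps, compatibly with composition.
- The projections identify the complex of a product with the product of the complexes, as topological spaces.
- Pointwise comparable monotone maps induce homotopic maps.

*Proof.* It suffices to show that 𝒞 has no retraction. Since K is finite, compactness then gives a finite Q with none, and we can enlarge Q by finitely many paths to make it connected. So suppose h is a retraction of 𝒞.

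Let u be an idempotent term with variables in a finite non-empty set X. For θ ∈ K^X, the term uθ is convertible by A to u(a₁,…,a₁), and then by S to a₁. Hence uθ ∈ 𝒞, and

$$\hat u:K^X\to K,\qquad \hat u(\theta)=h(u\theta)$$

is a monotone map.

If u →_S u′, then û ≥ û′ pointwise. Consequently, convertible idempotent terms over X induce homotopic maps. Indeed, we may replace any extra variables in the conversion by a member of X, and all its intermediate terms are idempotent.

The order complex of K is the complete bipartite graph K₂,₃. Its fundamental group Γ at a₁ is free of rank 2. A Taylor term t(x₁,…,xₖ) induces a homomorphism

$$\varphi:\Gamma^k\to\Gamma',$$

where Γ′ ≅ Γ is the fundamental group at the image of (a₁,…,a₁). By idempotence, the map induced by t is homotopic to the identity on the diagonal. So φ is surjective.

Let φᵢ be the restriction of φ to the i-th factor. The images of the φᵢ generate Γ′, and elements of different images commute.

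In a free group, commutation is transitive on non-identity elements. If two of the images were non-trivial, a non-identity element of one of them would therefore commute with every image. It would be central in Γ′, which is impossible. Hence exactly one φᵢ is non-trivial.

Take the Taylor identity tρ =_S tρ′ for this i, and fix y = a₁. The two sides give homotopic maps K → K in the variable x. The first induces φᵢ on fundamental groups, because ρ(xᵢ) = x. The second induces the trivial homomorphism, because ρ′(xᵢ) = y. But homotopic maps induce the same homomorphism up to a change of base point. This is a contradiction. ∎

A *test* is a sequence p⁰,…,pᴺ of m-tuples whose entries are variables or members of K. A tuple w *passes* the test if there are substitutions σ₀,…,σ_N such that, componentwise,

$$w\to^*p^0\sigma_0\to^*p^1\sigma_1\to^*\cdots\to^*p^N\sigma_N.$$

**Lemma 8.** There is a test that some ground tuple passes under A ∪ S, but that no tuple of variables and members of K passes under A.

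*Proof.* Take Q from Lemma 7, and put N = |Q| + 1. The coordinates of the test are the triples (u,v,i) with u, v ∈ Q and 0 ≤ i < N, where u = v or u → v.

For u ∈ Q, let [u] be u itself if u ∈ K, and a variable x_u otherwise. At coordinate (u,v,i), let pⁱ have the entry [u] and let pⁱ⁺¹ have the entry [v]. All remaining entries are distinct fresh variables.

Let w have the entry u at coordinate (u,v,i). This tuple passes under A ∪ S: between stages i and i+1, rewrite that coordinate from u to v if u ≠ v.

Now suppose that a tuple of variables and members of K passes under A. Put hᵢ(u) = [u]σᵢ. Each hᵢ fixes K, and

$$h_i(u)\to_A^*h_{i+1}(v)\qquad\text{whenever }u=v\text{ or }u\to v\text{ in }Q.\tag{7}$$

An A-reduction never connects a variable with a constant. Since Q is connected, all values hᵢ(u) lie in K.

By (7), each sequence h₀(u),…,h_N(u) is non-increasing, so it changes at most once. Since N > |Q|, there is an i with hᵢ = hᵢ₊₁. By (7), this map is a retraction of Q, a contradiction. ∎

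**Proof of Theorem C(2).** Fix this test and a passing ground tuple w. All function symbols introduced below are fresh. The variables y and L do not occur in the test, and **v** is an m-tuple of distinct new variables.

Both R′ and R″ contain A and the control rules

$$\begin{aligned}
\mathsf d(0,y,\mathsf c(\mathbf v,L))&\to \mathsf q_0(\mathbf v,y,L)&&\text{(load)}\\
\mathsf q_i(p^i,y,L)&\to \mathsf q_{i+1}(p^i,y,L)\qquad(0\le i<N)&&\text{(check)}\\
\mathsf q_N(p^N,y,L)&\to \mathsf d(y,0,L).&&\text{(restart)}
\end{aligned}$$

The system R′ has one arithmetic rule:

$$\mathsf d(\mathsf s(x),y,L)\to \mathsf d(x,\mathsf s(\mathsf s(y)),L).$$

The system R″ instead has three:

$$\begin{aligned}
\mathsf d(\mathsf s(x),y,L)&\to \mathsf d'(x,0,y,L)\\
\mathsf d'(\mathsf s(x),x',y,L)&\to \mathsf d'(x,\mathsf s(x'),\mathsf s(\mathsf s(y)),L)\\
\mathsf d'(0,x',y,L)&\to \mathsf d(x',\mathsf s(y),L).
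\end{aligned}$$

All these rules are non-collapsing and non-duplicating.

*The systems alone.* Use four sorts: registers (K), numbers (0, s), lists (nil, c) and states (d, d′, qᵢ). No symbol takes a state as an argument. By Theorem A, it suffices to consider a well-sorted start term with at most n function symbols. A state symbol can occur only at its root, and its registers are variables or members of K.

The number of occurrences of a₁ and a₂ never increases, so there are at most n steps by A.

By Lemma 8, a load step is never followed by a restart step. Load and restart steps must alternate, so each occurs at most once. There are therefore at most 2N check steps. All arithmetic steps lie in a single phase, which begins with at most n occurrences of s.

In R′ this phase has at most n arithmetic steps. In R″, count the occurrences of s in the first argument of d, or in the first two arguments of d′. The first arithmetic rule decreases this count, and the other two preserve it. A run of the other two rules has at most n+1 steps. So the phase has O(n²) steps.

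Thus R′ has complexity O(n) and R″ has complexity O(n²).

*The unions with S.* Start from

$$\mathsf d(\mathsf s^2(0),0,\mathsf c(w,\mathsf c(w,\dots\mathsf c(w,\mathsf{nil})\dots)))$$

with k copies of w. This term has size O(k).

In R′, the arithmetic rule takes d(sʲ(0),0,L) to d(0,s²ʲ(0),L). In R″, the resulting number is instead (2j−1) + (2j−3) + … + 1 = j². One copy of w is then loaded, passes the test, and allows a restart.

After k rounds, the number is $2^{k+1}$ in R′ ⊕ S and $2^{2^k}$ in R″ ⊕ S. A step adds at most two occurrences of s. This gives both lower bounds. ∎

**Example.** For S = {g(x,y) → x, g(x,y) → y}, a simpler test in the style of Toyama's counterexample [14] suffices:

$$\begin{aligned}
\mathsf d(\mathsf s(x),y,L)&\to \mathsf d(x,\mathsf s(\mathsf s(y)),L)\\
\mathsf d(0,y,\mathsf c(v,v,L))&\to \mathsf q(v,v,y,L)\\
\mathsf q(\mathsf a,\mathsf b,y,L)&\to \mathsf d(y,0,L).
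\end{aligned}$$

By the same argument, this system has linear complexity. Its union with S is exponential, using w = (g(a,b), g(a,b)). So a single rule that is not right-linear can destroy the conclusion of Theorem B(a).

## 5. Proof of Theorem D

We give a quantitative form of the layer argument for non-duplicating systems [12]. Use the two sorts of Section 2, and call a non-root node q *bad* if in(q) ≠ out(q).

A non-collapsing, non-duplicating step does not increase the number of bad nodes. In a collapsing step, the root of the surviving subterm can be bad afterwards only if it or the root of the redex was bad before. So the number does not increase in this case either. In a merging step both nodes were bad and the surviving one becomes good, so the number decreases.

A derivation from a term of size at most n therefore has at most n merging steps. Cut it after each of them into at most n+1 blocks.

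Suppose both components have complexity at most Cnᵈ, where d ≥ 1. By Lemma 2, a block starting from a term of size at most M has length at most CMᵈ + 1. By non-duplication, a step increases size by at most a constant. So for a suitable constant C′ ≥ 2, the recurrence

$$M_0=n,\qquad M_{i+1}=C'M_i^d$$

bounds both the length of block i+1 and the size of its last term.

The total length is at most M₁ + … + Mₙ₊₁. This is $2^{O(n)}$ for d = 1 and $2^{2^{O(n)}}$ for every fixed d.

Theorem C(2), applied to the size-decreasing system {g(x,y) → x, g(x,y) → y}, shows that both bounds are attained. ∎

## 6. When both systems collapse

One might hope that (3) holds whenever neither system has a Taylor term. It does not.

**Proposition 9.** There are non-duplicating TRSs R and S of polynomial complexity with the following properties: R has a projection model, S is linear and confluent, and

$$\mathrm{dc}_{R\oplus S}(n)\ge 2^{\Omega(n^{1/3})}.$$

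By Lemma 4, neither system has a Taylor term.

*Proof.* Let S = {m(x,e) → x, m(e,x) → x}. It is linear and size-decreasing, and its critical pairs are trivial. Let R consist of

$$\begin{aligned}
\mathsf r(x,x,y)&\to x&&(\mathrm{E0})\\
\mathsf d(\mathsf s(x),y,j,u,L)&\to \mathsf d(x,\mathsf s(\mathsf s(y)),j,u,L)&&(\mathrm{E1})\\
\mathsf d(0,y,j,u,\mathsf c(u,L))&\to \mathsf q(y,j,u,u,L)&&(\mathrm{E2})\\
\mathsf q(y,j,\mathsf r(v,v',j),u,L)&\to \mathsf d(y,0,\mathsf s(j),u,L).&&(\mathrm{E3})
\end{aligned}$$

Assigning the first argument to r, and ⊥ to all other symbols, gives a projection model.

*R has complexity O(n³).* Define val(s(t)) = 1 + val(t) and val(r(t₁,t₂,t₃)) = val(t₁), and let val be 0 on all other terms. Rewriting by R preserves val, and it never increases the number of occurrences of r. Put

$$\mathrm{Tags}(t)=\{\mathrm{val}(t_3): t\to_R^*\mathsf r(t_1,t_2,t_3)\}.$$

This set is empty unless t has root r. A root step from a term with root r requires its first two arguments to be equal. Therefore

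$$\mathrm{Tags}(\mathsf r(t_1,t_2,t_3))\subseteq\{\mathrm{val}(t_3)\}\cup\big(\mathrm{Tags}(t_1)\cap\mathrm{Tags}(t_2)\big).$$

By induction, a term with k tags contains at least 2ᵏ − 1 occurrences of r.

Consider the root steps of a derivation from a term of size at most n with root d or q. Suppose that k of them use (E3). At least k−1 of these follow the first root step by (E2). Let U be the value of u in that step.

From then on, the fourth argument of the root and the third argument of q are always reducts of U. Each (E3)-step increases val(j) by one. So U has at least k−1 tags, and 2ᵏ⁻¹ ≤ n+1.

Give the term the weight 2val(x) + val(y) when it has the form d(x,y,…), and the weight val(y) when it has the form q(y,…). The weight is initially at most 2n. Root steps by (E3) double it, and all other steps preserve it. The length of a run of root steps by (E1) is at most the current weight. Hence there are O(n·2ᵏ) = O(n²) root steps.

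Now take an arbitrary start term of size at most n. Trace its occurrences of d and q along the derivation, matching variable occurrences injectively and matching the two roots in (E1)–(E3). Each initial occurrence has at most one descendant at any time, and every later occurrence is such a descendant.

The subterms along one trace form a derivation, and every step by (E1)–(E3) is a root step on one of these at most n traces. There are also at most n steps by (E0). The total is O(n³).

*The union.* Write rⱼ = r(e,e,sʲ(0)), and put

$$T=\mathsf m(r_0,\mathsf m(r_1,\dots\mathsf m(r_{k-1},\mathsf e)\dots)).$$

For each j < k, the term T rewrites to rⱼ: collapse all the other rᵢ to e, and then apply S.

Start from d(s(0),0,0,T,L), where L is a c-list of k copies of T ending in a variable. This term has size O(k³). It performs k rounds, each of which doubles the first argument, and so it has a derivation with at least 2ᵏ − 1 steps. ∎

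## 7. The same boundary for termination

In this section, rules may duplicate variables.

**Corollary 10.** Let S be a terminating TRS. Then R ⊕ S terminates for every terminating non-collapsing TRS R if and only if S has no Taylor term.

*Proof.* Suppose S has no Taylor term. Colour R black and S white, and define π as in case (c) of Section 3. The assertions about π in Lemma 6 did not use non-duplication. So every step of the union gives zero or one R-steps under π. A step at a black symbol with only black ancestors gives exactly one.

We show by induction on t that t terminates. Assume that all its proper subterms terminate.

If t is black-rooted, so are all its reducts. Their maximal white-rooted subterms terminate, since they are subterms of reducts of the original ones. An infinite derivation must therefore have infinitely many steps in the top black layer. Under π this gives an infinite R-derivation, which is impossible.

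If t is white-rooted, every reduct has the form uθ, where u is white and the values of θ are variables or terminating black-rooted terms. An infinite derivation must have infinitely many steps in the white part u. Replacing all values of θ by one variable gives an infinite S-derivation, which is impossible.

Conversely, suppose S has a Taylor term. Take the test and the tuple w from Lemma 8. With a fresh symbol f, let R consist of A and

$$\mathsf f(\mathbf v)\to\mathsf q_0(\mathbf v,\mathbf v),\qquad \mathsf q_i(p^i,\mathbf v)\to\mathsf q_{i+1}(p^i,\mathbf v)\quad(i<N),\qquad \mathsf q_N(p^N,\mathbf v)\to\mathsf f(\mathbf v).$$

Use the two sorts of registers and states. An infinite well-sorted derivation would have infinitely many root steps, and so it would pass the test under A. Hence R terminates on well-sorted terms.

By Zantema's theorem [16], a non-collapsing many-sorted TRS that terminates on well-sorted terms terminates on all terms. So R terminates. In R ⊕ S, however, f(w) →⁺ f(w). ∎

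**Scope.** Theorem C classifies a system against all non-collapsing partners. For pairs in which both systems collapse and at least one is not right-linear, we have sufficient conditions (Theorem B) and a general upper bound (Theorem D), but no classification. Proposition 9 shows that such a classification needs more than the presence or absence of Taylor terms.
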